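\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cP}{{\mathcal P}}

\begin{document}

\title{The average cost of leader election\\ on rings of known size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study leader election on an asynchronous unidirectional ring of $n$ processors. The Chang--Roberts algorithm sends $n\ln n+O(n)$ messages on average. This is optimal if $n$ is unknown, but for known $n$ the lower bounds matched only up to a constant factor. We close this gap. With identifiers from a set of size $N$, the optimal average cost is asymptotic to $n\ln n$ if and only if $N/n\to\infty$, for deterministic as well as Las Vegas algorithms. On anonymous rings, the optimal expected cost is $n\ln n+O(n)$. No assumption on the divisors of $n$ is needed.
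\end{abstract}

\section{Introduction}

Leader election is the task of singling out one processor in a network whose processors all run the same program. It is the basic form of symmetry breaking in distributed computing, and the ring is its classical setting. In the algorithm of \citet{CR}, each processor sends its identifier along the ring, and the identifier is discarded when it reaches a processor with a smaller one. Averaged over all arrangements of the identifiers, this takes $nH_n=n\ln n+O(n)$ messages, where $H_n=\sum_{k\le n}1/k$.

\citet{PKR} proved that $nH_n$ is optimal on asynchronous unidirectional rings if the algorithm has to work for every ring size. They obtain the term $1/k$ by running the algorithm on a ring of size $k$ and averaging over the $k$ rotations. This argument is not available if the processors know $n$, since the algorithm may then fail on all smaller rings. The question is how many messages the knowledge of $n$ can save.

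\citet{DG} gave an $\Omega(n\log n)$ lower bound on the average for known $n$, when $n$ is a power of two and the number $N$ of possible identifiers is exponentially large. \citet{B91} used extremal graph theory to obtain $\Omega(n\log n)$ for all $n$ and $N\ge cn$, where $c>1$ is any constant. He also improved the constant factor and extended the bounds to randomized algorithms. For further probabilistic results on rings of known size, see \citet{AAHK}. To our knowledge, a lower bound with leading term $n\ln n$ was not known for general $n$, however large $N$ is. The same applies to anonymous rings, for which \citet{IR} gave a randomized algorithm that relies on knowing $n$.

Let $T(n,N)$ be the optimal average number of messages when $n$ and $N$ are known. We prove that, as $n\to\infty$ and uniformly in $N\ge n$,
\begin{equation}\label{EqMain}
\Big(1-\frac nN-o(1)\Big)\,n\ln n\ \le\ T(n,N)\ \le\ \Big(1-\frac{n}{24N}\Big)\,n\ln n+6n .
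\end{equation}
Thus knowing $n$ does not change the leading term if $N/n\to\infty$, and it saves a constant fraction of the messages if $N=O(n)$. If $N$ is sufficiently large in terms of $n$, we obtain $T(n,N)=n\ln n+O(n)$.

For the lower bounds, we pass from algorithms to sets of words which occur in every ring (Section \ref{SecSets}). In Section \ref{SecCycles}, we find long cycles of adjustable length in directed hypergraphs. In Section \ref{SecDensity}, we show that a set of $k$-letter words which is avoided by many rings of size about $k$ is also avoided by a ring of size exactly $n$. This makes the rotation argument of \citet{PKR} available again. Section \ref{SecMessages} contains the resulting bounds and the algorithm behind the upper bound in (\ref{EqMain}). Anonymous and bidirectional rings are treated in Section \ref{SecAppl}.

We use the following terms. A {\it $k$-word} is a sequence of $k$ distinct letters from $[N]=\{1,\dots,N\}$. A {\it factor} is a run of consecutive letters, and a {\it cyclic factor} may wrap around from the last letter to the first. A {\it ring} is an $n$-word $x$: processor $i$ has identifier $x_i$ and sends to processor $i+1$ modulo $n$. Links are reliable and first-in first-out, delays are finite but unbounded, and messages may have any length. Any nonempty set of processors may wake up spontaneously; the others wake up when a message arrives. A processor acts only when it wakes up or receives a message. Its program may depend on $n$ and $N$. An algorithm {\it elects a leader} if in every execution on every ring exactly one processor irrevocably declares itself leader. Its cost on a ring is the supremum over all schedules of the number of messages. Then $T(n,N)$ is the infimum over all algorithms of the mean cost on a uniformly random ring.

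\begin{rem}\label{RemLV}
A {\it Las Vegas algorithm} uses private random bits and elects a leader with probability one for every ring and schedule. Its cost is defined with the expected number of messages. All our bounds hold whether or not such algorithms are admitted in $T(n,N)$, since the lower bounds cover them and the upper bound is deterministic.
\end{rem}

\section{The unavoidable sets}\label{SecSets}

In this section, we reduce the lower bounds to an extremal problem on words.

\begin{defi}
Let $S$ be a set of $k$-words. Its {\it density} is the probability that a uniform $k$-word lies in $S$. An $m$-word with $m\ge k$ is {\it $S$-free} if none of its cyclic factors lies in $S$. For $k\le n\le N$, the set $S$ is {\it unavoidable} if no $n$-word is $S$-free. The least density of an unavoidable set of $k$-words is denoted by $\tau(k,n,N)$.
\end{defi}

The $k$-words which begin with their smallest letter form an unavoidable set, so $\tau(k,n,N)\le1/k$. If $S$ has density $p$ and $k\le m\le N$, a union bound over the $m$ cyclic factors of length $k$ gives
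\begin{equation}\label{EqUnion}
\bP[\text{a uniform $m$-word is $S$-free}]\ge1-mp .
\end{equation}

The next lemma follows the counting of message chains in \citet{PKR} and \citet{B88,B91}.

\begin{lem}\label{LemRed}
We have $T(n,N)\ge n\sum_{k=1}^n\tau(k,n,N)-n$.
\end{lem}

\begin{proof}
Take a deterministic algorithm, and let the leader additionally send an announcement once around the ring. This adds $n$ messages. Consider the schedule in which all processors wake up in round $1$, and messages sent in one round are received in the next. If no message is sent in some round, none is sent later. The announcement occupies $n$ consecutive rounds. Hence a message is sent in each of the rounds $1,\dots,n$.

By induction on $k$, the behaviour of processor $i$ in the first $k$ rounds is a function of $(x_{i-k+1},\dots,x_i)$. For $k\le n$, let $S_k$ be the set of $k$-words for which the last processor sends a message in round $k$. We have just seen that $S_k$ is unavoidable. On a uniform ring, each processor therefore sends in round $k$ with probability at least $\tau(k,n,N)$. Summing over the processors and rounds gives the bound.

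For a Las Vegas algorithm, attach an independent random tape to each identifier in $[N]$. There are finitely many rings. So for almost every choice of tapes, the resulting deterministic algorithm elects a leader on all rings under the above schedule. This is all that we used, and we may average the bound over the tapes.
\end{proof}

\section{The tight cycles}\label{SecCycles}

Let $X$ be a set of $V$ vertices and let $r\ge2$. For $G\subseteq X^r$, put $\mu(G)=|G|/V^r$. We call $G$ a {\it cyclic $r$-graph} if each of its tuples has distinct entries, and $(v_1,\dots,v_r)\in G$ implies $(v_2,\dots,v_r,v_1)\in G$.

The {\it transition} from $e\in X^r$ to $f\in X^r$ consists of the tuples
$$(f_1,\dots,f_i,e_{i+1},\dots,e_r),\qquad 0\le i\le r .$$
A {\it path of length $t$} in a set $F\subseteq X^r$ is a sequence $e^1,\dots,e^t\in F$ with $rt$ distinct entries such that $F$ contains the transition from $e^j$ to $e^{j+1}$ for all $j<t$. It is a {\it cycle} if $F$ also contains the transition from $e^t$ to $e^1$. In a cyclic $r$-graph $G$ these are tight paths and cycles: when the $rt$ vertices are written out, any $r$ consecutive ones form a tuple of $G$.

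We first need long paths. The proof below is the permutation argument from the recent proof of the Erd\H os--S\'os conjecture \citep[see][]{Wood}, in the form given for undirected tight paths by \citet[Section 3]{MV}. We include it to show that invariance under rotation is enough.

\begin{lem}\label{LemPath}
A cyclic $r$-graph $G$ contains a path of length $t$ whenever $1\le t\le\mu(G)V/r$.
\end{lem}

\begin{proof}
For an ordering $\pi$ of $X$ and $r\le j\le V$, call $(\pi,j)$ {\it marked} if $(\pi_1,\dots,\pi_{r-1},\pi_j)\in G$. Call it {\it $\ell$-good} if some sequence of $\ell+r-1$ distinct vertices from $\{\pi_1,\dots,\pi_j\}$ ends in this tuple, and any $r$ consecutive vertices of the sequence form a tuple of $G$. Let $a_\ell$ be the number of $\ell$-good pairs. The $1$-good pairs are the marked pairs, so $a_1=|G|\,(V-r+1)!\ge\mu(G)V\cdot V!$.

Given an $\ell$-good pair $(\pi,j)$, obtain $\pi'$ by writing $\pi_2,\dots,\pi_{r-1},\pi_j,\pi_1$ in the positions $1,\dots,r-1,j$. The map $(\pi,j)\mapsto(\pi',j)$ is injective, and $(\pi',j)$ is marked since $G$ is cyclic. For at most $V!$ pairs, $j$ is the last marked position of $\pi'$. For the others, let $j'$ be the next marked position. The vertex $\pi'_{j'}$ is not in $\{\pi_1,\dots,\pi_j\}$, and appending it shows that $(\pi',j')$ is $(\ell+1)$-good. From $(\pi',j')$ we recover $j$ as the previous marked position. Hence $a_{\ell+1}\ge a_\ell-V!$. It follows that $a_{rt}>0$, and the first $rt$ vertices of a corresponding sequence form the path.
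\end{proof}

For undirected hypergraphs, \citet{ABCM} found tight cycles of linear length using hypergraph regularity. We need a directed statement in which one stretch of the cycle is monochromatic and has a length of our choice.

\begin{thm}\label{ThmCycle}
For all $r\ge2$, $K\ge1$ and $\eta>0$ there are integers $M,V_0$ and a number $\beta>0$ with the following property. Let $G$ be a cyclic $r$-graph on $V\ge V_0$ vertices whose tuples are coloured arbitrarily with $K$ colours. Let $t,U$ be positive integers with
$$t\le(\mu(G)-\eta)V/r,\qquad U\le\beta V .$$
Then there are a colour $c$ and an integer $t'\in[t,t+2M]$ such that, for every $u\in[U]$, there is a cycle of length $t'+u$ in $G$ of which $u$ consecutive tuples form a path in the colour class of $c$.
\end{thm}

We prove this in Appendix \ref{AppProofs}. It is important that $c$ and $t'$ do not depend on $u$.

\section{The density of unavoidable sets}\label{SecDensity}

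In this section, we bound $\tau(k,n,N)$ from below. If $S$ has density noticeably less than $1/k$, then (\ref{EqUnion}) provides many $S$-free words of each length slightly above $k$. We will join such words into an $S$-free word of length exactly $n$, without repeating a letter.

\subsection{Large set of identifiers}

We use three published results.
\begin{enumerate}
\item[(E)] \citep{E64} For all $q,n\ge1$ and $\alpha>0$, and all sufficiently large $N$, every subset of $[N]^q$ with at least $\alpha N^q$ elements contains a product $Y_1\times\dots\times Y_q$ with $|Y_i|=n$ for all $i$.
\item[(F)] \citep{EG} If $A$ is a finite set of at least two positive integers with greatest common divisor $1$, then every integer which is at least $2(\max A)^2/|A|$ is a sum of elements of $A$, with repetitions allowed.
\item[(S)] (Brun's sieve; see \citealp[Chapter 2]{HR}) There are constants $c_0>0$ and $u_0\ge1$ such that, for $D\ge2$ and $y\ge D^{u_0}$, any $y$ consecutive integers include at least $c_0y/\ln D$ integers without a prime factor less than $D$.
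\end{enumerate}

\begin{thm}\label{ThmLarge}
There are absolute constants $C,c>0$ and a function $N_0$ such that for $1\le k\le n$ and $N\ge N_0(n)$,
$$\tau(k,n,N)\ge\frac1k\Big(1-Ck^{-c}-C(k/n)^{1/3}\Big).$$
\end{thm}

\begin{proof}
Put $c=1/(2u_0+1)$ and $\varepsilon=\max\{2k^{-c},(4k/n)^{1/3}\}$. By taking $C$ large, we may assume that $\varepsilon$ is below a small absolute constant. Let $S$ be a set of $k$-words of density at most $(1-3\varepsilon)/k$. It suffices to construct an $S$-free $n$-word.

Let $y=\lfloor\varepsilon k\rfloor$ and $D=\varepsilon^{-2}$. Then $y\ge\varepsilon k/2\ge D^{u_0}$. Let $P$ be the set of integers in $\{k,\dots,k+y-1\}$ without a prime factor less than $D$. For a $2k$-word $x$, define
$$A(x)=\{m\in P:\ (x_1,\dots,x_m)\text{ is $S$-free}\}.$$
For uniform $x$, Equation (\ref{EqUnion}) gives $\bE|A(x)|\ge2\varepsilon|P|$. So $|A(x)|\ge\varepsilon|P|$ with probability at least $\varepsilon$. Hence there is a fixed set $A$ with $|A|\ge\varepsilon|P|$ and
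$$\bP[A(x)=A]\ge\varepsilon2^{-k}\ge2^{-n}/n .$$
By (E), if $N\ge N_0(n)$, the words with $A(x)=A$ contain a product $Y_1\times\dots\times Y_{2k}$ with $|Y_i|=n$. The sets $Y_i$ are disjoint, because words have distinct letters.

By (S), and since $\varepsilon$ is small,
$$|A|\ge\frac{c_0\varepsilon y}{2\ln(1/\varepsilon)}\ge4\varepsilon^2y>\frac yD+1 .$$
A prime less than $D$ divides no element of $P$, and any other prime divides at most $y/D+1$ of them. Thus $A$ has greatest common divisor $1$. Also $|A|\ge2\varepsilon^3k$, so $2(\max A)^2/|A|\le4k/\varepsilon^3\le n$. By (F), we can write $n=m_1+\dots+m_t$ with all $m_i\in A$.

Choose words $w^i\in Y_1\times\dots\times Y_{m_i}$ without common letters, and concatenate them. Read the result cyclically. A factor of length $k$ either lies within some $w^i$, or consists of a suffix of $w^i$ followed by a prefix of the next word. In both cases its letters come, in order, from $k$ cyclically consecutive sets among $Y_1,\dots,Y_{m_i}$. These sets are distinct, since $m_i\ge k$. So it is a cyclic factor of a word in $Y_1\times\dots\times Y_{m_i}$. All such words are $S$-free because $m_i\in A$. Hence the concatenation is $S$-free.
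\end{proof}

\subsection{Arbitrary set of identifiers}

For smaller $N$, the product provided by (E) need not exist. We replace it by a tight cycle whose vertices are disjoint blocks of letters.

\begin{thm}\label{ThmAll}
For every $\varepsilon\in(0,1)$ there is $k_0$ such that for $k\ge k_0$ and $k^{1+\varepsilon}\le n\le N$,
$$\tau(k,n,N)\ge\frac1k\Big(1-\frac nN-\varepsilon\Big).$$
\end{thm}

\begin{proof}
Put $z=n/N$, and let $S$ be a set of $k$-words of density less than $(1-z-\varepsilon)/k$. We construct an $S$-free $n$-word. Set
$$s=\lceil2/\varepsilon\rceil,\qquad L=\lceil16s/\varepsilon\rceil,\qquad Q=L!\,,$$
and fix a finite set $\cP$ of primes greater than $L$ with $\prod_{r\in\cP}(1-1/r)<1/2$. These depend only on $\varepsilon$, and we take $k$ large in terms of them. Put $B=\lceil(2k)^{1/s}\rceil$, so that
\begin{equation}\label{EqB}
B=O(k^{\varepsilon/2}),\qquad LQB^{s-1}=o(k).
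\end{equation}

\medskip\noindent{\it Step 1: words which can be shortened.}
Let $J$ be the set of integers $m\equiv1\pmod Q$ with $k\le m\le(1+\varepsilon/2)k$. Let $I$ be the set of those $m\in J$ which are at least $(1+\varepsilon/4)k$ and have a divisor in $\cP$. The primes in $\cP$ do not divide $Q$, so the Chinese remainder theorem gives $|I|\ge|J|/4>0$ for large $k$. By (\ref{EqUnion}), for each $m\in J$ a uniform $m$-word is $S$-free with probability at least $z+\varepsilon/2$.

For $m\in I$, call an $S$-free $m$-word {\it flexible of type} $(i_0,\dots,i_{s-1})\in[L]^s$ if, for each $j$ separately, deleting its last $i_jQB^j$ letters leaves an $S$-free word.

Fix a $2k$-word $x$, and let $A$ be the set of $m\in J$ for which $(x_1,\dots,x_m)$ is $S$-free. Fix $j<s$, and consider the $m\in A\cap I$ such that $m-iQB^j\notin A$ for all $i\in[L]$. For these $m$, the sets $\{m-iQB^j:0\le i<L\}$ are pairwise disjoint, and they lie in $J$ by (\ref{EqB}). So there are at most $|J|/L$ such $m$. Summing over $j$, the prefix $(x_1,\dots,x_m)$ is $S$-free but not flexible for at most $s|J|/L\le\varepsilon|I|/4$ values $m\in I$. Averaging over $x$ and $m$, we find an $m\in I$ with
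\begin{equation}\label{EqFlex}
\bP[\text{a uniform $m$-word is flexible}]\ge z+\varepsilon/4 .
\end{equation}
Fix this $m$ and write $m=rb$ with $r\in\cP$. Since $r>L\ge10/\varepsilon$,
\begin{equation}\label{EqWindow}
(r-2)b\ge(1-\varepsilon/5)(1+\varepsilon/4)k\ge k .
\end{equation}

\medskip\noindent{\it Step 2: the cyclic $r$-graph.}
Cut a uniform ordering of $[N]$ into $V=\lfloor N/b\rfloor$ blocks of $b$ letters, discarding the remainder. Note that $V\ge k^{\varepsilon}$. The concatenation of any $r$ distinct blocks is a uniform $m$-word. By (\ref{EqFlex}), we can fix the blocks so that a fraction at least $z+\varepsilon/4$ of these concatenations are flexible.

Take the blocks as vertices. Let $G$ consist of the $r$-tuples of distinct blocks which have a rotation whose concatenation is flexible. Then $G$ is a cyclic $r$-graph with $\mu(G)\ge z+\varepsilon/5$ for large $k$. The concatenation of each tuple of $G$ is $S$-free. For each tuple choose one flexible rotation and one type of it. Colour the tuple by $(\rho;i_0,\dots,i_{s-1})$, where $\rho\in[r]$ is the coordinate that comes last in this rotation and $(i_0,\dots,i_{s-1})$ is the type.

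Let $M,V_0,\beta$ be given by Theorem \ref{ThmCycle} for $r$, $K=rL^s$ and $\eta=\varepsilon/5$. As $\cP$ is finite, only finitely many values occur for a given $\varepsilon$. Set
$$R=sQB+2,\qquad t=\lfloor n/m\rfloor-R-2M,\qquad U=R+2M+Q^2+1 .$$
We have $n/m\ge k^\varepsilon/2$. So (\ref{EqB}) gives $t\ge1$ and $U\le\beta V$ for large $k$. Further,
$$rt\le n/b-r\le z(V+1)-r\le zV\le(\mu(G)-\eta)V .$$
Theorem \ref{ThmCycle} yields a colour $(\rho;i_0,\dots,i_{s-1})$ and an integer $t'\in[t,t+2M]$. Put $d_j=i_jQB^j$. By (\ref{EqB}), we have $d_j<b$.

\medskip\noindent{\it Step 3: the exact length.}
The number $n'=n-mt'$ satisfies $Rm\le n'<(R+2M+1)m$. As $Q$ is coprime to $m$, there is an integer $0\le y<m$ with $Q^2y\equiv-n'\pmod m$. Since $m\le B^s$, we can write $y=\sum_{j<s}y_jB^j$ with $0\le y_j<B$. Define the integers
$$c_j=y_jQ/i_j,\qquad u=(n'+Q^2y)/m .$$
Then $R\le u\le U$ and $\sum_jc_jd_j=Q^2y$. Hence
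\begin{equation}\label{EqLength}
\sum_jc_j\le sQB\le u-2,\qquad m(t'+u)-\sum_jc_jd_j=n .
\end{equation}
Take the cycle of length $t'+u$ from Theorem \ref{ThmCycle}. Its monochromatic path has $u-2$ tuples other than the first and the last. For each $j$, select $c_j$ of these, no tuple being selected twice, and delete the last $d_j$ letters from the $\rho$-th block of each. Concatenate all blocks along the cycle. By (\ref{EqLength}), the result is an $n$-word $w$.

It remains to check that $w$ is $S$-free. Among any $r$ consecutive blocks, at most one has been shortened. A cyclic factor which meets $r+1$ blocks therefore has more than $(r-2)b$ letters. By (\ref{EqWindow}), each cyclic factor of length $k$ thus lies within $r$ consecutive blocks.

If none of these blocks has been shortened, they form a tuple of $G$, and their concatenation is $S$-free. Otherwise, all of them lie on the monochromatic path. Before the deletion they were a rotation of a tuple $e$ from one of its transitions, and the shortened block is $e_\rho$. By the colour of $e$, the word $e_{\rho+1}\cdots e_re_1\cdots e_\rho$ remains $S$-free when its last $d_j$ letters are deleted, for each $j$. Our factor is a cyclic factor of one of these shortened words. In both cases it is not in $S$.
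\end{proof}

\section{Expected number of messages}\label{SecMessages}

We now prove the two inequalities in (\ref{EqMain}).

\subsection{The lower bound}

\begin{thm}\label{ThmLower}
As $n\to\infty$, uniformly in $N\ge n$,
$$T(n,N)\ge\Big(1-\frac nN-o(1)\Big)n\ln n .$$
For $N\ge N_0(n)$, we have $T(n,N)\ge n\ln n-O(n)$ with an absolute implied constant.
\end{thm}

\begin{proof}
Fix $\varepsilon\in(0,1)$. We may assume that $1-n/N-\varepsilon>0$. Theorem \ref{ThmAll}, applied for $k_0\le k\le n^{1/(1+\varepsilon)}$, gives
$$\sum_{k=1}^n\tau(k,n,N)\ge\Big(1-\frac nN-\varepsilon\Big)\Big(\frac{\ln n}{1+\varepsilon}-\ln k_0\Big)\ge\Big(1-\frac nN-2\varepsilon\Big)\ln n-\ln k_0 .$$
Since $k_0$ depends only on $\varepsilon$, the first claim follows from Lemma \ref{LemRed}. For the second claim, use Theorem \ref{ThmLarge} instead, together with $\sum_kk^{-1-c}<\infty$ and $\sum_{k\le n}k^{-1}(k/n)^{1/3}\le3$.
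\end{proof}

\subsection{The upper bound}

A processor which knows $n$ also knows that a small class of identifiers must leave a long gap somewhere on the ring. We use this to discard identifiers earlier than the Chang--Roberts algorithm does.

\begin{thm}\label{ThmUpper}
For $N\ge n\ge2$, there is a deterministic algorithm with messages of $O(\log N)$ bits which elects a leader at average cost at most
$$\Big(1-\frac n{24N}\Big)n\ln n+6n .$$
\end{thm}

\begin{proof}
Put $z=n/N$. Divide $[N]$ into consecutive intervals, called classes. Each identifier up to $\lceil4/z\rceil$ forms its own class. After that, the class following the identifier $a$ is $\{a+1,\dots,a+w\}$ with $w=\lfloor za/4\rfloor$, except that the last class is cut off at $N$. A class of size $w$ has {\it range} $\ell=\lceil n/w\rceil-1$, so that $w\ell<n$.

On waking up, each processor sends a token with its identifier and a hop counter. The token is discarded if it reaches a processor of an earlier class, or if it reaches a processor of its own class within its first $\ell$ hops. Otherwise it is forwarded until it returns to its owner.

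Only tokens of the first class present on the ring can return. Such a token returns exactly if the distance to the next processor of that class exceeds $\ell$. There are at most $w$ such distances and they sum to $n$, so some token returns. A returning token passes all processors of the class. By storing the last one seen and its hop count, it can keep track of the smallest identifier which is followed by a gap longer than $\ell$. The owner declares itself leader if this is its own identifier. Thus exactly one leader is elected, and the number of messages does not depend on the schedule.

The expected number of identifiers up to $\lceil4/z\rceil$ on the ring is at most $5$. Their tokens cost at most $5n$ on average. Now consider a later class $\{a+1,\dots,a+w\}$, and put $\theta=w/a\le z/4$. Condition on a given member of the class being on the ring. List the other $N-1$ identifiers in uniform order, the first $n-1$ being those which follow it on the ring. Let $Z$ be the first position with an identifier at most $a+w$, and $Z'$ the first position with an identifier at most $a$. The token makes at most $Z+(Z'-Z)\mathbf 1_{\{Z>\ell\}}$ hops. Since $\ell\ge4N/a-1\ge3N/a$, we have
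$$\bE Z=\frac N{a+w},\qquad\bE[Z'-Z\mid Z]\le\frac w{a+w}\cdot\frac Na,\qquad\bP[Z>\ell]\le e^{-a\ell/N}<\frac1{20}.$$
Each member of the class is on the ring with probability $z$. So the mean cost of the class is at most
$$n\,\frac{\theta(1+\theta/20)}{1+\theta}\le n\Big(1-\frac\theta3\Big)\ln(1+\theta).$$
Here we used $\theta\le(1+\theta/2)\ln(1+\theta)$, and $(1+\theta/20)(1+\theta/2)\le(1+\theta)(1-\theta/3)$ for $0\le\theta\le1/4$.

The last class costs at most $n$. For each of the others, $\theta\ge z/8$. Their terms $\ln(1+\theta)=\ln(a+w)-\ln a$ telescope to at most $\ln n$, because $4/z\le a\le N$. Adding up gives the bound.
\end{proof}

Theorems \ref{ThmLower} and \ref{ThmUpper} together answer the question from the introduction.

\begin{cor}\label{CorMain}
Let $N=N(n)\ge n$. Then $T(n,N)\sim n\ln n$ if and only if $N/n\to\infty$.
\end{cor}

\section{Applications}\label{SecAppl}

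On an {\it anonymous} ring, the processors have no identifiers and break symmetry with random bits.

\begin{cor}
The optimal expected number of messages of a Las Vegas election algorithm on an anonymous asynchronous unidirectional ring of known size $n$ is $n\ln n+O(n)$.
\end{cor}

\begin{proof}
An anonymous algorithm also works on rings with identifiers from $[N]$, for any $N$. So the second part of Theorem \ref{ThmLower} gives the lower bound. The algorithm of \citet{IR} runs the Chang--Roberts algorithm on random labels, detects ties with a hop counter, and repeats if the winning label is tied. Draw the labels from $[n^4]$. A phase costs $O(n^2)$ messages and has equal labels with probability at most $n^{-2}$. Given distinct labels, the first phase has mean cost $nH_n$. The total is $nH_n+O(n)$.
\end{proof}

On a {\it bidirectional} ring, each processor can send to both neighbours. For unknown ring size, \citet{B88} proved the lower bound $\frac12nH_n$. We obtain the same leading term for known size.

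\begin{cor}
On asynchronous bidirectional rings of known size $n$, even with a common orientation, every deterministic or Las Vegas election algorithm has average cost at least $\frac12(1-n/N-o(1))\,n\ln n$. For $N\ge N_0(n)$, and for anonymous rings, the cost is at least $\frac12n\ln n-O(n)$.
\end{cor}

\begin{proof}
Repeat the proof of Lemma \ref{LemRed}. The behaviour of processor $i$ in the first $j$ rounds now depends on the $2j-1$ identifiers $x_{i-j+1},\dots,x_{i+j-1}$. So the cost is at least $n\sum_k\tau(k,n,N)-n$, where $k$ runs over the odd integers up to $n$. Apply Theorems \ref{ThmLarge} and \ref{ThmAll} as before.
\end{proof}

\section{Results and Outlook}

On unidirectional rings, knowledge of the ring size and Las Vegas randomization together cannot improve the leading term of the Chang--Roberts algorithm, as soon as there are superlinearly many possible identifiers. For $N\sim cn$ with fixed $c\ge1$, the fraction of messages which can be saved lies asymptotically between $1/(24c)$ and $1/c$.

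We have not determined this fraction exactly. The function $N_0$ in Theorem \ref{ThmLarge} grows very fast, and we do not know whether the error term $O(n)$ already holds for polynomial $N$. For bidirectional rings, our lower bound does not come with a matching algorithm, so the leading constant there is not settled by this paper.

\appendix

\section{Proofs}\label{AppProofs}

For $e,h$ in a product $Y_1\times\dots\times Y_r$ of finite sets, let $[e,h]=\prod_i\{e_i,h_i\}$. This {\it box} contains the transitions from $e$ to $h$ and from $h$ to $e$. We use a standard consequence of the box counting argument of \citet{E64}.

\begin{lem}\label{LemBox}
Let $F\subseteq Y_1\times\dots\times Y_r$ and $\delta>0$, and let $h$ be uniform in the product. The tuples $e\in F$ with $\bP\big[[e,h]\subseteq F\big]<\delta$ make up at most a fraction $\delta^{1/2^r}$ of the product.
\end{lem}

\begin{proof}
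Let $F'$ be the set of these tuples, and let $\alpha$ be its fraction of the product. Take $e$ and $h$ independent and uniform. One application of the Cauchy--Schwarz inequality in each coordinate gives $\bP\big[[e,h]\subseteq F'\big]\ge\alpha^{2^r}$. By the definition of $F'$, this probability is at most $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCycle}]
We may assume $\eta<1$. Put $\zeta=\eta/(3r^2)$. A {\it line} is a subset of $X^r$ obtained by fixing all coordinates but one. There are $rV^{r-1}$ lines. We will close a path from Lemma \ref{LemPath} through a bounded number of fixed tuples, the hubs.

\medskip\noindent{\it Step 1: the hubs.}
Given $h^1,\dots,h^M\in X^r$, define for $e\in G$
$$\sigma(e)=\{j\in[M]:[e,h^j]\subseteq G\}.$$
Call an ordered pair $(e,f)\in G^2$ {\it bad} if $|\sigma(e)\cap\sigma(f)|<2$; we allow $e=f$. Let $b_\Lambda$ be the number of bad pairs with both members on the line $\Lambda$. We claim that for some $M=M(r,\eta)$ and all large $V$, we can choose the hubs with $rM$ distinct entries and
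\begin{equation}\label{EqBad}
\sum_\Lambda b_\Lambda\le\zeta^2V^{r+1}.
\end{equation}

Fix a coordinate $i$. The pairs $(e,f)\in G^2$ which agree outside coordinate $i$ form a subset $F$ of the product with $Y_i=X^2$ and $Y_l=X$ for $l\ne i$. If the box spanned by $(e,f)$ and $(h,h')$ lies in $F$, then both $[e,h]$ and $[f,h]$ lie in $G$. By Lemma \ref{LemBox}, for all but $\delta^{1/2^r}V^{r+1}$ pairs in $F$, a uniform $h\in X^r$ has the latter property with probability at least $\delta$. For independent uniform hubs, we thus get
$$\bE\sum_\Lambda b_\Lambda\le r\Big(\delta^{1/2^r}+(M+1)(1-\delta)^{M-1}\Big)V^{r+1}.$$
Choose first $\delta$ and then $M$ so that this is at most $\zeta^2V^{r+1}/2$. Then (\ref{EqBad}) holds with probability at least $1/2$. The entries of the hubs are distinct with probability tending to $1$ as $V\to\infty$. This proves the claim, and we fix such hubs.

\medskip\noindent{\it Step 2: the components.}
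Divide $G$ into at most $K2^M$ classes according to the colour of $e$ and the set $\sigma(e)$. We write $\sigma(C)$ for the common value on a class $C$. Call $C$ {\it large} if $\mu(C)\ge\gamma$, where $\gamma=\zeta/(K2^M)$. The union $G_0$ of the large classes satisfies $\mu(G\setminus G_0)\le\zeta$. Let $\Gamma$ be the bipartite graph between the large classes and $[M]$ in which $C$ is joined to the elements of $\sigma(C)$.

On each line $\Lambda$ which meets $G_0$, choose $g_\Lambda\in\Lambda\cap G_0$ so as to minimize the size of
$$D_\Lambda=\{e\in\Lambda\cap G_0:(e,g_\Lambda)\text{ is bad}\}.$$
Then $b_\Lambda\ge|\Lambda\cap G_0|\,|D_\Lambda|\ge|D_\Lambda|^2$. The Cauchy--Schwarz inequality and (\ref{EqBad}) give $\sum_\Lambda|D_\Lambda|\le\sqrt r\,\zeta V^r$. So $G_1=G_0\setminus\bigcup_\Lambda D_\Lambda$ satisfies
$$\mu(G\setminus G_1)\le(1+\sqrt r)\zeta .$$
Every $e\in G_1$ has $|\sigma(e)|\ge2$. If $e,f\in G_1$ lie on a line $\Lambda$, each of them shares a hub with $g_\Lambda$, so their classes lie in one component of $\Gamma$. Successive tuples of a transition lie on a common line. Consequently, the classes of all tuples of a path in $G_1$ lie in one component of $\Gamma$.

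\medskip\noindent{\it Step 3: the reserved paths.}
Put $\beta=\gamma/(4r^2K2^M)$. For large $V$ and $U\le\beta V$,
\begin{equation}\label{EqRes}
rM+K2^MrU<\gamma V/r .
\end{equation}
We choose, one after another, a path $P_C$ of length $U$ in each large class $C$, so that these paths and the hubs are vertex disjoint.

To do so, repeatedly remove from $C$ all tuples on a line which contains at least one but fewer than $\gamma V/r$ remaining tuples. Fewer than $\gamma V^r$ tuples are removed in total. So a nonempty set $C^\circ$ remains, and each line meeting $C^\circ$ does so in at least $\gamma V/r$ tuples. Start at any tuple of $C^\circ$. Replace the coordinates $1,\dots,r,1,\dots,r,\dots$ in turn, $rU$ times in all, always staying in $C^\circ$. By (\ref{EqRes}), each new vertex can be taken outside the hubs and different from all vertices chosen before. The $rU$ new vertices form $P_C$.

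Call the vertices of the hubs and of the paths $P_C$ {\it reserved}. There are at most $\zeta V$ of them.

\medskip\noindent{\it Step 4: the cycle.}
Let $G_2$ consist of the tuples without a reserved vertex all of whose rotations lie in $G_1$. This is a cyclic $r$-graph, and
$$\mu(G_2)\ge\mu(G)-r(1+\sqrt r)\zeta-r\zeta\ge\mu(G)-\eta .$$
By Lemma \ref{LemPath}, it contains a path $e^1,\dots,e^t$. Let $C_1$ be the class of $e^t$. By Step 2, there is a path in $\Gamma$ from $C_1$ to the set $\sigma(e^1)$. Take a shortest one,
$$C_1,\ j_1,\ C_2,\ j_2,\ \dots,\ C_q,\ j_q,\qquad1\le q\le M .$$
By minimality, none of $j_2,\dots,j_q$ lies in $\sigma(C_1)$. Since $|\sigma(C_1)|\ge2$, there is $j_0\in\sigma(C_1)$ different from all of $j_1,\dots,j_q$.

Let $f^1,\dots,f^U$ be the tuples of $P_{C_1}$, and let $g^i$ be the first tuple of $P_{C_i}$. For $u\in[U]$, consider the sequence
$$e^1,\dots,e^t,\ h^{j_0},\ f^1,\dots,f^u,\ h^{j_1},\ g^2,\ h^{j_2},\ \dots,\ g^q,\ h^{j_q}.$$
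Its vertices are distinct. Each transition, including the one from $h^{j_q}$ to $e^1$, either belongs to one of our paths or lies in a box $[e,h^j]$ with $j\in\sigma(e)$. So the sequence is a cycle in $G$ of length $t+2q+u$. The theorem follows with $t'=t+2q$ and with $c$ the colour of $C_1$.
\end{proof}

\end{document}
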